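\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,titlesec,hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\titleformat{\section}{\large\scshape}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection.}{1em}{}

\newcommand{\X}{\mathtt{X}}
\newcommand{\Y}{\mathtt{Y}}
\newcommand{\Z}{\mathtt{Z}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\HH}{\mathtt{H}}
\newcommand{\U}{\mathtt{U}}
\newcommand{\W}{\mathtt{W}}
\newcommand{\CX}{\mathtt{CX}}
\newcommand{\RY}{\mathtt{R_Y}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\GF}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\Llie}{L_{\mathrm{Lie}}}
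\newcommand{\Lov}{L_{\mathrm{over}}}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}

\title{Saturation and Overparametrization Depths\\ of Fixed-Gate Quantum Ans\"atze}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study all $n$-qubit Ans\"atze that alternate $K$ trainable Pauli rotations with a fixed Clifford block. When the anticommutation graph of the effective generators is connected, the dynamical Lie algebra $\g$ is generated after $3n+3$ layers, whereas the conjugation period can be exponential. Our main result is that the generic Jacobian rank at depth $L$ equals $\min(kL,\dim\g)$ up to an error polynomial in $n$ and $K$, for an integer $k\le K$ that is already fixed at polynomial depth. Overparametrization therefore occurs at depth $\dim\g/k+O(\poly(n,K))$. Both results extend to disconnected graphs.
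\end{abstract}

\section{Introduction}

Many Parameterized Quantum Circuits repeat a single layer, made of trainable rotations and a fixed entangling block $\U$. Zang, Juteau, Quertier and Barru\'e \cite{Zang} defined the Dynamical Lie Algebra (DLA) $\g$ of such a circuit through the successive $\U$-conjugates of the trainable generators. Two depths are attached to this construction. At the Lie saturation depth $\Llie$, the conjugates seen so far generate $\g$. At the overparametrization depth $\Lov$, the derivatives of the circuit span $\g$.

For a Clifford block and Pauli generators, Ref.~\cite{Zang} bounds $\Llie$ by the order of a binary symplectic matrix, which can be exponential in $n$. For $\Lov$ it gives the counting condition $K\Lov\ge\dim\g$, following Larocca \textit{et al.} \cite{Larocca}, where $K$ is the number of parameters per layer. It also conjectures the values of $\g$ and $\Llie$ for $\RY$ rotations with a ring of $\CX$ gates. A proof of these two conjectures is reported in Ref.~\cite{Senge}.

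Less is known about $\Lov$. Haug \textit{et al.} \cite{Haug} observed numerically that the rank of the quantum Fisher information matrix (QFIM) grows linearly until it saturates. Seksaria \textit{et al.} \cite{Seksaria} gave a linear law as an upper bound and checked equality on small systems. Wierichs \textit{et al.} \cite{Wierichs} found numerically brick wall circuits that meet the counting bound. The rigorous growth results of Haferkamp \textit{et al.} \cite{Haferkamp} and Li \cite{Li} guarantee one new dimension per block of gates; see also Ref.~\cite{Brylinski}. In our setting that type of argument gives $\Lov\le\dim\g$, a factor $K$ above the counting bound.

This paper determines $\Lov$, up to an additive polynomial, for every Clifford block and every list of Pauli generators. Redundant parameters are allowed. We show that redundancy either appears at polynomial depth or does not appear until the rank is polynomially close to $\dim\g$.

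We use the description of Pauli Lie algebras by graphs and transvections \cite{Aguilar,Cuypers,Gargiulo}, and two theorems of McLaughlin \cite{McLaughlin} and Eberhard \cite{Eberhard} on finite groups. Evaluating a Jacobian at Clifford angles is an idea of Ref.~\cite{Haferkamp}. Such points need not attain the generic rank. We therefore work with limits of generic tangent spaces, which turn out to be spanned by Pauli strings, and we separate two such limits by random linear hashing, in the spirit of Ref.~\cite{VV}.

\paragraph{Main contributions.} Call an Ansatz \emph{connected} if the anticommutation graph of its effective generators is connected and has at least two vertices.
\begin{enumerate}[leftmargin=1.7em]
\item We prove $\Llie\le3n+3$ for connected Ans\"atze, and $\Llie\le3n(n+1)$ whenever $\g$ has no center. Both orders of growth are optimal. With a center, $\Llie$ can equal $2^n-1$ (Theorem~\ref{thm:lie}).
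\item For every connected Ansatz, we prove that the generic rank grows by exactly the same integer $k$ at each layer, outside an initial and a final range of polynomial length. Hence
\[
\Lov=\frac{\dim\g}{k}+O(\poly(n,K)).
\]
This is our main result (Theorem~\ref{thm:main}). Proposition~\ref{prop:general} gives the formula for all other Ans\"atze.
\item We give a criterion for $k=K$ and verify it for the ring Ansatz. The lower bound on $\Lov$ in Ref.~\cite{Zang} is thus attained up to an additive polynomial.
\end{enumerate}

\section{Effective generators and Jacobian rank}

\subsection{Circuit model}

Let $\U$ be an $n$-qubit Clifford operator and let $\HH_1,\dots,\HH_K$ be nonidentity Pauli strings, listed in the order in which they act. We consider
\begin{equation}
V_L(\boldsymbol\theta)=(\U\W_L)\cdots(\U\W_1),\qquad
\W_\ell=e^{-i\theta_{\ell,K}\HH_K}\cdots e^{-i\theta_{\ell,1}\HH_1},
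\end{equation}
with independent angles, and we write $\Ad_\U(A)=\U^\dagger A\U$.

Label the Pauli strings $P_x$ by vectors $x\in F=\GF_2^{2n}$. The symplectic product $[x,y]$ equals $1$ exactly when $P_x$ and $P_y$ anticommute. Let $M$ be the symplectic map induced by $\Ad_\U$, acting on the left. Let $x_1,\dots,x_K$ be the labels of the $\HH_j$, and put $x_{t+K}=Mx_t$. Moving the fixed blocks to the end of the circuit as in Ref.~\cite{Zang}, and absorbing signs into the angles, we get
\begin{equation}\label{eq:circuit}
V_L=\U^L\,e^{-i\theta_{KL}P_{x_{KL}}}\cdots e^{-i\theta_1P_{x_1}}.
\end{equation}
Set $\G_L=\{x_t:t\le KL\}$ and $\G_\infty=\bigcup_L\G_L$. The algebra $\g_L$ is generated by the $iP_x$ with $x\in\G_L$. We put $\g=\g_\infty$, and $\Llie$ is the least $L$ with $\g_L=\g$.

\subsection{Binary description of the dynamical Lie algebra}

We view any set $S\subset F\setminus\{0\}$ as a graph, in which $x$ and $y$ are adjacent when $[x,y]=1$. Define
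\[
\tau_x(y)=y+[x,y]x,\qquad \Gamma(S)=\langle\tau_x:x\in S\rangle,\qquad \Delta(S)=\Gamma(S)\,S .
\]
The following facts are standard \cite{Aguilar,Cuypers,Gargiulo}.

The commutator of $P_x$ and $P_y$ is a nonzero multiple of $P_{x+y}$ if $x,y$ are adjacent, and zero otherwise. Hence the $iP_x$ with $x\in\Delta(S)$ form a basis of the Lie algebra generated by $S$. Since $\tau_{\gamma x}=\gamma\tau_x\gamma^{-1}$, we have $\Gamma(\Delta(S))=\Gamma(S)$, and $\Delta(S)$ contains the sum of any two of its adjacent elements. Finally, $\tau_x\tau_yx=y$ for adjacent $x,y$. So if $S$ is connected, then $\Delta(S)$ is connected and is a single $\Gamma(S)$-orbit.

We abbreviate
\[
\Gamma=\Gamma(\G_\infty),\qquad \Delta=\Delta(\G_\infty),\qquad D=|\Delta|=\dim\g .
\]
Note that $M\Delta=\Delta$. The isolated vertices of $\G_\infty$ span the center of $\g$. For $\Sigma\subset\Delta$, let $E_\Sigma$ be the real span of the $P_x$ with $x\in\Sigma$. We regard the Pauli strings as an orthonormal basis.

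\subsection{Depth-dependent rank}

Let $T_x(\theta)$ be the map $A\mapsto e^{i\theta P_x}Ae^{-i\theta P_x}$. Then
\begin{equation}\label{eq:T}
T_x(\theta)P_y=\begin{cases}P_y,&[x,y]=0,\\ \cos(2\theta)P_y\pm\sin(2\theta)P_{x+y},&[x,y]=1.\end{cases}
\end{equation}
In particular, $T_x(\pi/4)$ permutes the Pauli strings according to $\tau_x$, up to signs. Differentiating Eq.~\eqref{eq:circuit} gives $V_L^\dagger\,\partial_tV_L=-iv_t$, where
\begin{equation}\label{eq:columns}
v_t=T_{x_1}(\theta_1)\cdots T_{x_{t-1}}(\theta_{t-1})P_{x_t}\in E_\Delta .
\end{equation}
We call the $v_t$ the \emph{columns} of the circuit.

\begin{Definition}
The generic rank at depth $L$ is
\[
r(L)=\max_{\boldsymbol\theta}\ \dim\Span\{v_t:t\le KL\},\qquad r(0)=0 .
\]
Its increments are $d_L=r(L)-r(L-1)$. The overparametrization depth $\Lov$ is the least $L$ with $r(L)=D$.
\end{Definition}

Minors are analytic in $\boldsymbol\theta$, so the maximum is attained almost everywhere. The number $r(L)$ is the dimension of the set of unitaries realized at depth $L$. It is also the generic QFIM rank for an input maximally entangled with a reference system. From depth $\Lov$ on, the QFIM of every input state generically has the largest rank allowed by $\g$.

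\begin{Proposition}\label{prop:concave}
Any $L$ consecutive layers have generic rank $r(L)$, and
\[
K\ge d_1\ge d_2\ge\cdots\ge0 .
\]
\end{Proposition}

\begin{proof}
Up to signs and one common invertible map, the columns of layers $a+1,\dots,a+L$ are those of a circuit of depth $L$. This gives the first claim. Now take $\boldsymbol\theta$ generic. The columns of layers $1,\dots,L$ and those of layers $2,\dots,L+1$ span two spaces of dimension $r(L)$. Their sum has dimension $r(L+1)$, and their intersection contains the columns of layers $2,\dots,L$. Hence $r(L+1)+r(L-1)\le2r(L)$.
\end{proof}

\section{Depth-dependent growth of the dynamical Lie algebra}

\subsection{Groups generated by transvections}

We use two published results.
\begin{itemize}[leftmargin=1.7em]
\item \emph{McLaughlin} \cite{McLaughlin}. An irreducible subgroup of $\mathrm{Sp}(2\nu,\GF_2)$ generated by transvections is $\mathrm{Sp}(2\nu,\GF_2)$, one of the two groups $\mathrm O^\pm(2\nu,\GF_2)$, or a symmetric group of degree $2\nu+1$ or $2\nu+2$ in its natural representation.
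\item \emph{Eberhard} \cite{Eberhard}. For $\nu\ge3$, the groups $\mathrm{Sp}(2\nu,\GF_2)$ and $\mathrm O^\pm(2\nu,\GF_2)$ have diameter $\nu^{O(1)}$ with respect to every generating set that contains a transvection.
\end{itemize}

Given $S$, let $\cV=\Span S$ and let $\cR=\cV\cap\cV^\perp$ be its radical. Isolated vertices lie in $\cR$. The other components of $S$ span mutually orthogonal subspaces of $\cV/\cR$. As $\cV/\cR$ is nondegenerate, these subspaces are nondegenerate and their sum is direct. We call them the \emph{parts} of $S$. There are at most $n$ of them.

The group of each component acts irreducibly on its part, and trivially on the other parts. Indeed, a nonzero invariant subspace of the part contains a vector that is not orthogonal to some vertex $x$. It then contains the image of $x$, and by connectedness the images of all vertices of the component.

\begin{Proposition}\label{prop:diam}
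There is an integer-valued polynomial $\delta=\delta(n)$ such that, for every $S$, each element of $\Gamma(S)$ is a product of at most $\delta$ transvections $\tau_x$ with $x\in S$. Moreover, some subset of $S$ with at most $4n^2$ elements generates the same group.
\end{Proposition}

\begin{proof}
Since $|\Gamma(S)|\le2^{4n^2}$, a chain of subgroups has at most $4n^2$ strict inclusions. This gives the second claim.

The image of $\Gamma(S)$ on $\cV/\cR$ is a direct product of at most $n$ groups from McLaughlin's list. Factors with $\nu\le2$ have bounded order. For $\nu\ge3$, Eberhard's theorem covers the classical groups. In the symmetric groups the transvections are then the transpositions, and any generating set of transpositions gives diameter at most $(2\nu+2)^2$. So this image has polynomial diameter.

The group $\Gamma(S)$ acts trivially on $\cR$ and on $F/\cV$. Let $N_1\subset N_2$ be the kernels of its actions on $\cV$ and on $\cV/\cR$. The map $\gamma\mapsto\gamma-1$ embeds $N_1$ in $\mathrm{Hom}(F/\cV,\cV)$ and $N_2/N_1$ in $\mathrm{Hom}(\cV/\cR,\cR)$. Both groups are therefore elementary abelian of rank at most $n^2$.

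If the quotient by such a normal subgroup has diameter $\lambda$, Schreier's lemma gives generators of the subgroup of length at most $2\lambda+1$. The whole group then has diameter at most $\lambda+n^2(2\lambda+1)$. We apply this twice.
\end{proof}

\subsection{Lie saturation depth}

The map $M$ permutes the components of $\G_\infty$. Let $C$ be a component with at least two vertices, and let $p\le n$ be its period under $M$. The gates with labels in $C$, kept in their order, form a connected Ansatz with fixed block $\U^p$. One of its layers is drawn from $p$ original layers and has at most $K$ gates. We call it the \emph{component Ansatz} of $C$.

\begin{Theorem}\label{thm:lie}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If the Ansatz is connected, then $\Llie\le3n+3$.
\item If $\g$ has no center, then $\Llie\le3n(n+1)$.
\item In all cases, $\Llie\le\max\{3n(n+1),\,2^n-1\}$.
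\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $\cV=\Span\G_\infty$, with radical $\cR$, and write $\dim\cV/\cR=2\nu$. The space $\cV$ contains an isotropic subspace of dimension $\nu+\dim\cR$, so $\nu+\dim\cR\le n$.

If $\G_L$ and $\G_{L+1}$ have the same span, that span is $M$-invariant and equals $\cV$. Hence $\G_L$ spans $\cV$ for $L\ge2n$. For such $L$ it has no isolated vertex, because $\G_\infty$ does not meet $\cR$. It has at most $\nu$ parts.

The parts of $\G_L$ and those of $M\G_L$ both refine the parts of $\G_{L+1}$. Suppose that $\G_{L+1}$ has as many parts as $\G_L$. Then the three decompositions coincide, so $M$ permutes the parts. Every vertex of $\G_\infty$ then maps into a single part, and connectedness forces the number of parts to be one. So this number decreases at each layer until it equals one, and $\G_L$ is connected for $L\ge2n+\nu-1$.

For such $L$, put $\Delta_L=\Delta(\G_L)$. The image of $\Gamma(\G_L)$ on $\cV/\cR$ is irreducible and increases with $L$. McLaughlin's list allows five orders, so this image changes at most four times. The same holds for the image $\overline\Delta_L$ of $\Delta_L$ in $\cV/\cR$, which is the orbit of the image of $x_1$.

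The group $\Gamma(\G_L)$ fixes $\cR$ pointwise and is transitive on $\Delta_L$. Consequently
\[
\cR_L=\{z\in\cR:x_1+z\in\Delta_L\}=\{z\in\cR:\Delta_L+z=\Delta_L\}
\]
is a subspace, and $|\Delta_L|=|\overline\Delta_L|\,|\cR_L|$. It increases with $L$, so it changes at most $\dim\cR$ times.

Finally, $\Delta_{L+1}=\Delta_L$ implies $M\Delta_L\subset\Delta_L$, and hence $\Delta_L=\Delta$. Therefore
\[
\Llie\le(2n+\nu-1)+4+\dim\cR\le3n+3 .
\]

(b) Apply (a) to each component Ansatz, and use $p\le n$.

(c) The isolated vertices commute with each other, so there are at most $2^n-1$ of them. They form a union of $M$-orbits, and each layer adds a new one until all have appeared.
\end{proof}

Three examples show that these orders of growth cannot be lowered.

For (a), take $n\ge2$ and the $2n$ anticommuting Jordan--Wigner strings $Q_1,\dots,Q_{2n}$. Let $\U$ permute them cyclically, and take the single generator $iQ_1Q_2$. The graph is a cycle whose labels span a space of dimension $2n-1$. Thus $\Llie\ge2n-1$.

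For (b), take $n=2p+1$. Let $\U$ cycle the first $p$ qubits and, separately, the last $p+1$ qubits. Take the generators $\Z_1$ and $\X_1\Z_{p+1}$. Each string $\X_a\Z_b$ with $a\le p<b$ occurs once every $p(p+1)$ layers. Each component is a star with linearly independent labels, so no vertex can be omitted. Thus $\Llie=(n^2-1)/4$.

For (c), let $\U$ be a $\CX$ circuit that acts on the $\Z$-strings as multiplication by a primitive element of $\GF_{2^n}$. With the single generator $\Z_1$, we get $\Llie=2^n-1$.

\section{Depth-dependent growth of the rank}

We assume that the Ansatz is connected, except in the last subsection. The aim is to show that the ranks of two pieces of circuit add up, provided that polynomially many layers lie between them. The number of these layers must not depend on the size of the pieces. We use the constants
\begin{equation}\label{eq:constants}
m=32n^4\delta^2(3n+3),\qquad J=4n^2\delta,\qquad N=J(2m+1),
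\end{equation}
which are polynomials in $n$ alone.

\subsection{Steering the circuit with Clifford angles}

By the \emph{product} of a run of consecutive gates we mean the product of its maps $T_{x_t}(\theta_t)$, ordered as in Eq.~\eqref{eq:columns}.

\begin{Proposition}\label{prop:steer}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Let $\gamma\in\Gamma$. In any $m$ consecutive layers, there are angles in $\{0,\pi/4\}$ whose product permutes the Pauli strings according to $\gamma$, up to signs.
\item Let $y_1,\dots,y_J\in\Delta$ and $\varphi_1,\dots,\varphi_J\in\mathbb R$. In any $N$ consecutive layers, there are angles whose product is $T_{y_1}(\varphi_1)\cdots T_{y_J}(\varphi_J)\,\sigma$, where $\sigma$ is conjugation by a Pauli string.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The available generators change from layer to layer, so we use a random walk and the usual diameter bound on its gap \cite{DSC}. Cut the layers into $32n^4\delta^2$ groups of $3n+3$. By Theorem~\ref{thm:lie} and $M\Delta=\Delta$, the transvections of each group generate $\Gamma$. In each group choose a generating set $S$ of labels with $|S|\le4n^2$.

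Treat the groups independently. With probability $1/2$, set all angles of the group to zero. Otherwise pick $y\in S$ uniformly, give one gate with label $y$ the angle $\pi/4$, and set the other angles to zero. On functions on $\Gamma$, this step acts by the positive semidefinite operator
\[
\Pi=\frac12+\frac1{2|S|}\sum_{y\in S}\rho(\tau_y),
\]
where $\rho$ is the regular representation. For $f$ of mean zero, Proposition~\ref{prop:diam} gives
\[
2\|f\|^2=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\|f-\rho(\gamma)f\|^2\le\delta^2\max_{y\in S}\|f-\rho(\tau_y)f\|^2 .
\]
Hence
\[
\langle f,(1-\Pi)f\rangle=\frac1{4|S|}\sum_{y\in S}\|f-\rho(\tau_y)f\|^2\ge\frac{\|f\|^2}{8n^2\delta^2}.
\]
After all the groups, the $\ell^2$-distance between the law of the product and the uniform law is at most $e^{-4n^2}<1/|\Gamma|$. Every element of $\Gamma$ thus has positive probability.

(b) Consider $2m+1$ layers, and let $x$ label the first gate of the middle layer. Choose $\gamma\in\Gamma$ with $\gamma x=y_1$. Realize $\gamma$ in the first $m$ layers and $\gamma^{-1}$ in the last $m$. In the middle layer keep only the first angle $\theta$. The product is $T_{y_1}(\pm\theta)\sigma_1$, where $\sigma_1$ is a Clifford conjugation that does not depend on $\theta$ and is trivial on $F$. It is therefore conjugation by a Pauli string. Repeat this for $y_2,\dots,y_J$. Moving the maps $\sigma_j$ to the right only changes signs of angles, which we compensate.
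\end{proof}

By (a), a further $m+1$ layers can be used to make one column equal to any prescribed $\pm P_y$ with $y\in\Delta$. So $r(L)$ eventually equals $D$. With Proposition~\ref{prop:concave}, this gives
\begin{equation}\label{eq:strict}
d_{L+1}\ge1\quad\text{whenever } r(L)<D .
\end{equation}

\subsection{Pauli limits of the tangent space}

At $\boldsymbol\theta=0$ the columns are Pauli strings, but many of them may coincide. Passing to a limit keeps the full generic rank.

\begin{Proposition}\label{prop:limit}
Consider a run of consecutive gates, with columns computed for this run alone and with generic rank $r$. There are a set $\Sigma\subset\Delta$ with $|\Sigma|=r$ and a curve $\boldsymbol\theta(\varepsilon)\to0$ with the following property. For small $\varepsilon>0$ the columns span a space of dimension $r$, and this space converges to $E_\Sigma$ as $\varepsilon\to0$.
\end{Proposition}

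\begin{proof}
Choose $r$ generically independent columns, and expand their wedge product as a convergent series
\[
\omega(\boldsymbol\theta)=\sum_\alpha\omega_\alpha\boldsymbol\theta^\alpha,\qquad\omega_\alpha\in\Lambda^rE_\Delta .
\]
For $z\in F$, let $\sigma_z$ be conjugation by $P_z$. Let $\boldsymbol\theta^z$ be obtained by replacing each $\theta_t$ by $(-1)^{[z,x_t]}\theta_t$. Equation~\eqref{eq:columns} gives $\sigma_zv_t(\boldsymbol\theta)=\pm v_t(\boldsymbol\theta^z)$, with a sign independent of $\boldsymbol\theta$. Comparing coefficients, we find $\sigma_z\omega_\alpha=\pm\omega_\alpha$ for all $z$ and $\alpha$.

Take positive weights $w_t$ that are linearly independent over $\mathbb Q$, and put $\theta_t(\varepsilon)=\varepsilon^{w_t}$. Among the exponents with $\omega_\alpha\ne0$, a unique one, say $\beta$, minimizes $w\cdot\alpha$. Then
\[
\varepsilon^{-w\cdot\beta}\,\omega(\boldsymbol\theta(\varepsilon))\longrightarrow\omega_\beta\ne0 .
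\]
Decomposable multivectors form a closed set, so $\omega_\beta$ represents an $r$-dimensional subspace. This subspace is the limit of the spans, and it is invariant under every $\sigma_z$. The Pauli strings are joint eigenvectors of the $\sigma_z$ with pairwise distinct characters. An invariant subspace is therefore spanned by Pauli strings.
\end{proof}

\subsection{Separating two sets of Pauli strings}

We first show that the graph $\Delta$ has many paths of length two.

\begin{Proposition}\label{prop:neighbors}
Any $x,y\in\Delta$, distinct or not, have at least $D/(24n^2)$ common neighbors in $\Delta$.
\end{Proposition}

\begin{proof}
By transitivity, the graph is regular, of some degree $\kappa$. Choose a basis of $\Span\Delta$ inside $\Delta$. No vertex is isolated, so every vertex is adjacent to a basis vector. Thus $\kappa\ge D/(2n)$.

The graph has diameter at most two. Indeed, if $a,b,b',a'$ were a shortest path, then $b+b'\in\Delta$ would be adjacent to both $a$ and $a'$. Also, two adjacent vertices have their sum as a common neighbor. So $x$ and $y$ have a common neighbor $u$ in all cases.

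The map $z\mapsto z+x$ is an involution on the neighbors of $x$, and it changes the value of $[z,u]$. Hence $x$ and $u$ have exactly $\kappa/2$ common neighbors. If at least half of them are adjacent to $y$, we are done. Otherwise the set
\[
S=\{z\in\Delta:[z,x]=[z,u]=1,\ [z,y]=0\}
\]
has at least $\kappa/4$ elements.

A set of pairwise anticommuting Pauli strings has at most $2n+1$ elements. Take a maximal such subset of $S$. Every element of $S$ commutes with one of its members. So some $z\in S$ satisfies $[z,z']=0$ for at least $|S|/(2n+1)$ elements $z'\in S$. For each of them, $u+z\in\Delta$ is adjacent to $z'$, and thus $u+z+z'\in\Delta$. This vector is adjacent to both $x$ and $y$. We have found at least $D/(8n(2n+1))\ge D/(24n^2)$ common neighbors.
\end{proof}

In the next statement, the number $J$ of rotations does not depend on $a$.

\begin{Proposition}\label{prop:separate}
Let $A,\Sigma\subset\Delta$, with $|A|=a\ge1$ and $D-|\Sigma|\ge10^4n^2a^6$. There is a product $\Phi$ of $J$ maps $T_y(\varphi)$, with $y\in\Delta$, such that
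\[
\Phi E_A\cap E_\Sigma=\{0\}.
\]
\end{Proposition}

\begin{proof}
Fix $\Omega\subset\Delta\setminus\Sigma$ with $|\Omega|=16a^3$, and an integer $s$ with $2a^2\le2^s<4a^2$. Let $h:F\to\GF_2^s$ be a uniformly random linear map. For $x\in F$ and nonempty $S\subset F$, we have
\begin{equation}\label{eq:hash}
\Pr\big[\,h(x)\notin h(S)\,\big]\le2^s/|S| .
\end{equation}
This is clear if $x\in S$. Otherwise the events $h(x+y)=0$, for $y\in S$, are pairwise independent and have probability $2^{-s}$, so Chebyshev's inequality applies.

We want $h$ to have three properties:
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item $h$ is injective on $A$;
\item each $x\in A$ has a partner $x^*\in\Omega$ with $h(x^*)=h(x)$;
\item each pair $(x,y)\in A\times\Omega$ has a common neighbor $u\in\Delta$ with $h(u)=h(x)$.
\end{enumerate}
By a union bound, Eq.~\eqref{eq:hash} and Proposition~\ref{prop:neighbors}, they fail with probabilities at most
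\[
\frac{a^2}{2\cdot2^s}\le\frac14,\qquad
\frac{a\cdot4a^2}{16a^3}=\frac14,\qquad
16a^4\cdot\frac{4a^2\cdot24n^2}{D}<\frac14 ,
\]
respectively. We fix an $h$ with all three properties.

Let $x\in A$, and let $u$ be given by (iii) for the pair $(x,x^*)$. The vectors $x+u$ and $u+x^*$ lie in $\Delta\cap\ker h$, and
\[
\tau_{u+x^*}\,\tau_{x+u}\,x=x^* .
\]
So $x$ and $x^*$ lie in the same orbit of $\Gamma(\Delta\cap\ker h)$.

By Proposition~\ref{prop:diam}, this group is generated by a set $S\subset\Delta\cap\ker h$ with $|S|\le4n^2$, and its diameter with respect to $S$ is at most $\delta$. List the elements of $S$ and repeat the list $\delta$ times. Let $\Phi(\boldsymbol\varphi)$ be the corresponding product of maps $T_y$, with independent angles. It has at most $J$ factors, and we pad it with zero angles.

For each $x\in A$ separately, some choice of angles in $\{0,\pi/4\}$ gives $\Phi P_x=\pm P_{x^*}$. The $a$ analytic functions
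\[
\boldsymbol\varphi\longmapsto\langle P_{x^*},\Phi(\boldsymbol\varphi)P_x\rangle
\]
are thus not identically zero. We choose a point $\boldsymbol\varphi$ at which none of them vanishes.

All the rotation axes lie in $\ker h$. By Eq.~\eqref{eq:T}, $\Phi P_x$ therefore involves only labels with hash value $h(x)$. By (i), the matrix $\big(\langle P_{y^*},\Phi P_x\rangle\big)_{y,x\in A}$ is diagonal, and it is invertible by our choice of $\boldsymbol\varphi$. Since every $P_{y^*}$ is orthogonal to $E_\Sigma$, no nonzero vector of $\Phi E_A$ lies in $E_\Sigma$.
\end{proof}

\subsection{Overparametrization depth}

\begin{Proposition}\label{prop:add}
Let $L\ge0$ and $B\ge1$. If $D-r(L)\ge10^4n^2\,r(B)^6$, then
\begin{equation}\label{eq:add}
r(L+N+B)\ge r(L)+r(B).
\end{equation}
\end{Proposition}

\begin{proof}
Split the circuit into three runs, of $L$, $N$ and $B$ layers. Apply Proposition~\ref{prop:limit} to the first run and to the third. We obtain sets $\Sigma$ and $A$, of sizes $r(L)$ and $r(B)$, and two curves of angles. These objects do not depend on the angles of the middle run.

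Take $\Phi$ from Proposition~\ref{prop:separate}. By Proposition~\ref{prop:steer}(b), we can fix the middle angles so that their product is $\Phi\sigma$. Note that $\sigma E_A=E_A$.

Now let $\varepsilon\to0$ along the two curves. The span of the columns of the first run tends to $E_\Sigma$, and the product of that run tends to the identity. In the full circuit, the span of the columns of the third run therefore tends to $\Phi E_A$. These two limits intersect trivially. This is an open condition on pairs of subspaces of given dimensions, so it also holds for small $\varepsilon>0$. At such a point the rank is at least $r(L)+r(B)$.
\end{proof}

Equation~\eqref{eq:add} appears to waste the $N$ middle layers. However, the increments are nonincreasing integers, and this removes the loss as soon as $B$ is large compared with $N$.

\begin{Definition}\label{def:rate}
Put $B=KN$ and $c=10^4n^2(KB)^6$. The \emph{rate} of the Ansatz is the integer $k=\max\{1,d_B\}$, which lies between $1$ and $K$.
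\end{Definition}

Both $B$ and $c$ are polynomials in $n$ and $K$. They depend neither on $\U$ nor on the generators.

\begin{Theorem}\label{thm:main}
Every connected Ansatz satisfies, for all $L$,
\begin{equation}\label{eq:law}
\min\{kL,\ D-c\}\le r(L)\le\min\{kL+KB,\ D\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:exact}
r(L)=r(B)+k(L-B)
\end{equation}
whenever $L\ge B$ and the right-hand side is at most $D-c$. Finally,
\begin{equation}\label{eq:threshold}
\left|\Lov-\frac{\dim\g}{k}\right|\le c .
\end{equation}
\end{Theorem}

\begin{proof}
Proposition~\ref{prop:concave} gives $r(L)\le r(B)+k(L-B)$ for $L\ge B$, and $r(L)\le KB$ for $L\le B$. The upper bound in Eq.~\eqref{eq:law} follows, and with it $\Lov\ge D/k-c$.

If $D<c$, then $\Lov\le D<c$ by Eq.~\eqref{eq:strict}, and the remaining claims are trivial. So assume $D\ge c$. Then $r(B)\le KB<D$, so that $k=d_B$ and $r(B)\ge kB$.

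Let $L$ satisfy $r(L)\le D-c$. Propositions~\ref{prop:concave} and~\ref{prop:add} give
\[
(N+B)\,d_{L+1}\ \ge\ r(L+N+B)-r(L)\ \ge\ r(B)\ \ge\ kB .
\]
Since $B=KN$ and $k\le K$, we obtain
\[
d_{L+1}\ge k-\frac{k}{K+1}>k-1 .
\]
Thus $d_{L+1}\ge k$. If in addition $L\ge B$, then $d_{L+1}\le d_B=k$. Induction on $L$ now proves Eq.~\eqref{eq:exact} and the lower bound in Eq.~\eqref{eq:law}.

Let $L_1$ be the first depth with $r(L_1)>D-c$. Then $k(L_1-1)\le D-c$. At depth $L_1$ at most $c-1$ dimensions are missing, and each further layer adds at least one by Eq.~\eqref{eq:strict}. Hence $\Lov\le L_1+c-1\le D/k+c$.
\end{proof}

The rate can be smaller than $K$. For instance, four consecutive rotations on one qubit contribute at most three directions. The theorem shows that the absence of redundancy needs to be checked only at depth $B$.

\begin{Proposition}\label{prop:criterion}
If a connected Ansatz has $r(B)=KB$, then $r(L)=KL$ whenever $KL\le D-c$, and
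\[
D/K\le\Lov\le D/K+c .
\]
The hypothesis holds if the $KB$ columns have distinct labels at some point with angles in $\{0,\pi/4\}$. In particular, it holds if $x_1,\dots,x_{KB}$ are distinct.
\end{Proposition}

\begin{proof}
The hypothesis means that $d_1=\dots=d_B=K$, so Theorem~\ref{thm:main} applies with $k=K$. At angles in $\{0,\pi/4\}$ the columns are Pauli strings up to sign, and distinct strings are linearly independent.
\end{proof}

The last condition takes polynomial time to test. It gives the conjugation periods of Ref.~\cite{Zang} a further use: if the generators lie in distinct $M$-orbits, each of length at least $B$, then parameter counting is sharp up to $c$ layers.

\subsection{Ans\"atze with several components}

We now drop the assumption of connectedness. Index by $j$ the $M$-orbits of components of $\G_\infty$ having at least two vertices. Let $D_j$ be the dimension of the ideal of $\g$ generated by orbit $j$. Let $k_j$ be the rate of the component Ansatz of one of its members. Let $r_0(L)$ be the number of isolated vertices of $\G_\infty$ that lie in $\G_L$, and let $L_0$ be the first depth at which all of them have appeared.

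\begin{Proposition}\label{prop:general}
For every Clifford block and every list of Pauli generators,
\begin{align*}
r(L)&=r_0(L)+\sum_j\min\{k_jL,\ D_j\}+O(\poly(n,K)),\\
\Lov&=\max\Big\{L_0,\ \max_j D_j/k_j\Big\}+O(\poly(n,K)),
\end{align*}
where the error terms are uniform in $L$ and in the Ansatz.
\end{Proposition}

\begin{proof}
For distinct components $C$, the sets $\Delta(C)$ are disjoint and commute with each other. A column whose gate has its label in $C$ lies in $E_{\Delta(C)}$ and depends only on the angles of $C$. So $r(L)$ is the sum of $r_0(L)$ and of the generic ranks $r_C(L)$ of the components with at least two vertices.

Let $C$ be the chosen member of orbit $j$, with period $p$. Its component Ansatz has a rank function $r'$ and a DLA of dimension $D_j/p$. Conjugation by $\U^i$ sends the gates of $C$ to those of $M^iC$, and shifts them by $i$ layers. Hence, for $0\le i<p$ and with $r'(-1)=0$,
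\[
r'(\lfloor L/p\rfloor-1)\le r_{M^iC}(L)\le r'(\lfloor L/p\rfloor+2).
\]
Apply Theorem~\ref{thm:main} to $r'$. Each of the $p$ components has rank $\min\{k_jL/p,\,D_j/p\}$ and saturates at depth $D_j/k_j$, both up to a polynomial error. There are at most $n$ such components over all orbits, and the two formulas follow.
\end{proof}

\section{An example: the ring Ansatz}

\subsection{Effective generators}

We return to the example of Ref.~\cite{Zang}, in which $K=n$, $\HH_j=\Y_j$ and
\[
\U=\CX_{n-1,n}\cdots\CX_{1,2}\,\CX_{n,1}.
\]
We take $n\ge8$ and ignore signs. The map $\Ad_\U$ acts by
\begin{align*}
\X_j&\mapsto\X_j\X_{j+1}\quad(j\le n-2), & \Z_j&\mapsto\Z_1\cdots\Z_j\,\Z_n\quad(j\le n-1),\\
\Y_j&\mapsto\Z_1\cdots\Z_{j-1}\Y_j\X_{j+1}\Z_n\quad(j\le n-2), & \Z_n&\mapsto\Z_1\cdots\Z_{n-1},\\
\Y_{n-1}&\mapsto\Y_1\Z_2\cdots\Z_{n-2}\Y_{n-1}\Y_n, & \Y_n&\mapsto\Y_1\Z_2\cdots\Z_{n-1}\X_n .
\end{align*}
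The image of $\Y_n$ is adjacent to $\Y_2,\dots,\Y_n$, and the image of $\Y_{n-2}$ is adjacent to $\Y_1$ and $\Y_n$. So one component contains all the $\Y_j$ and also $\Ad_\U(\Y_n)$. This component is $M$-invariant, and the Ansatz is connected.

\subsection{Rate of the ring Ansatz}

The conjugation period may be short for some $n$, so we use random Clifford angles instead of $\boldsymbol\theta=0$.

\begin{Proposition}\label{prop:ring}
For the ring Ansatz with $n\ge8$, we have $r(L)=nL$ whenever $nL\le2^{n/4-1}$.
\end{Proposition}

\begin{proof}
Set the angles on qubit $n$ to zero. Choose all other angles independently and uniformly in $\{0,\pi/4\}$. The angle $\pi/4$ exchanges $\X$ and $\Z$ on its qubit.

Two columns of the same layer have distinct labels. For $\ell'<\ell$, the columns $(\ell,j)$ and $(\ell',j')$ have the same label exactly when $Q_{\ell-\ell'}=\Y_{j'}$, where
\[
Q_1=\Ad_\U(\Y_j),\qquad Q_{i+1}=\Ad_\U\Ad_{\W_{\ell-i}}(Q_i).
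\]
We claim that, for some $i_0\in\{1,2\}$ depending only on $j$, the string $Q_{i_0}$ has at least $n/2-3$ factors $\Z$ on qubits $1,\dots,n-1$.

If $j\ge n/2$, then $Q_1$ has $\Z$ on qubits $2,\dots,j-1$, and we take $i_0=1$. If $j<n/2$, then $\Ad_{\W_{\ell-1}}(Q_1)$ is the product of $\Z_n$ and a string on qubits $1,\dots,j+1$. Under $\Ad_\U$, the latter becomes a string on qubits $1,\dots,j+2$ and $n$, while $\Z_n$ becomes $\Z_1\cdots\Z_{n-1}$. Thus $Q_2$ has $\Z$ on qubits $j+3,\dots,n-1$, and we take $i_0=2$.

For $i\le i_0$, the string $Q_i$ contains a factor $\Z$, so it differs from $\Y_{j'}$. For $i>i_0$, condition on all layers except $\ell-i_0$. That layer independently turns each of the factors $\Z$ above into $\X$ or $\Z$, and the subsequent maps are bijections. Hence $Q_i=\Y_{j'}$ has probability at most $2^{3-n/2}$.

There are fewer than $(nL)^2/2$ pairs of columns. If $nL\le2^{n/4-1}$, all labels are therefore distinct with positive probability.
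\end{proof}

\subsection{Implications for overparametrization}

Since $B$ is polynomial in $n$, Proposition~\ref{prop:ring} gives $r(B)=nB$ for all large $n$. Proposition~\ref{prop:criterion} then shows that
\begin{equation}
r(L)=nL\quad\text{whenever }nL\le\dim\g-c,\qquad
\frac{\dim\g}{n}\le\Lov\le\frac{\dim\g}{n}+c .
\end{equation}
This conclusion does not require knowing $\g$. With the identification $\g=\mathfrak{so}(2^n)$, conjectured in Ref.~\cite{Zang} and reported as proved in Ref.~\cite{Senge}, it reads
\[
\Lov=\frac{2^{n-1}(2^n-1)}{n}+O(\poly(n)).
\]
The necessary depth found in Ref.~\cite{Zang} is thus also sufficient, up to an exponentially small relative error.

\section*{Conclusion and Perspectives}

We have estimated the two depths attached to an Ansatz with Pauli rotations and a fixed Clifford block. The DLA is generated after linearly many layers in the connected case, and an exponential delay can only come from its center. The Jacobian rank of a connected Ansatz grows at a constant integer rate over all but polynomially many of the layers before saturation. This fixes the overparametrization depth up to an additive polynomial, whatever the isomorphism type of $\g$.

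We have not optimized the polynomials $B$ and $c$. They are large, so Theorem~\ref{thm:main} is an asymptotic statement, informative when $\dim\g$ grows faster than any polynomial. In particular, it does not decide whether the ring Ansatz has $\Lov=\lceil\dim\g/n\rceil$ exactly. A combinatorial formula for the rate $k$ in the presence of redundancy would also be useful.

Two extensions remain open. For a single input state the QFIM may saturate earlier than $\Lov$, and one would like the analogous law with $\dim\g$ replaced by the dimension of the orbit. For non-Clifford blocks, the sign symmetry behind Proposition~\ref{prop:limit} is lost, and another argument is needed.

\end{document}
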